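\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=2pt}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\FD}{\mathcal F_\Delta}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\Wmin}{{}^IW}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}

\title[A short proof of the parabolic filtration theorem]
{A short proof of the parabolic filtration theorem for Soergel bimodules}
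\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_I$ be a standard parabolic subgroup of a Coxeter group $W$. Xie and Zhou
proved that when a Soergel bimodule is filtered by the cosets $W_Iy$, every
subquotient is a Soergel bimodule for $W_I$ tensored with a standard bimodule.
We give a much shorter proof. It removes the factors of a Bott--Samelson
bimodule from the left, and each step needs only a dimension count and an
adjunction. The argument is valid for every reflection faithful representation.
Together with the theorem of Elias and Williamson, it gives Grojnowski--Haiman
positivity for all Coxeter groups.
\end{abstract}
\maketitle

\section{Introduction}

The Hecke algebra $\cH$ of a Coxeter system $(W,S)$ has a standard basis
$\{H_w\}$ and a Kazhdan--Lusztig basis $\{C_w\}$ \cite{KL79}. The second expands
positively in the first. For finite and affine Weyl groups this was shown by
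geometric methods \cite{KL80}. The general case was settled by Elias and
Williamson \cite{EW14}, using the bimodules introduced by Soergel \cite{Soe07}.

Assume that $S$ is finite and fix $I\subseteq S$. We write $W_I=\langle I\rangle$,
and $\Wmin$ for the set of shortest elements of the cosets $W_Iw$. The products
$C_xH_y$ with $x\in W_I$ and $y\in\Wmin$ form the hybrid basis of $\cH$.
Grojnowski and Haiman \cite{GH07} proved, for Weyl groups of symmetrizable
Kac--Moody algebras, that right multiplication by $C_w$ has a positive matrix in
this basis; see also \cite{Wil20,BMS26}. For finite Weyl groups, Mazorchuk and
Srivastava \cite{MS26} explained the positive expansion of $C_w$ by filtrations
of projective objects in category $\mathcal O$.

Xie and Zhou \cite{XZ26} obtained the positive expansion of $C_w$ for arbitrary
$W$ from a structure theorem for Soergel bimodules. (The inverse expansion is
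treated in \cite{GXZ26}.) To our knowledge theirs is the only proof of that
structure theorem so far. The purpose of this paper is to give a simpler one.

\subsection{The filtration theorem}

Let $V$ be a finite-dimensional representation of $W$ over an infinite field $k$
of characteristic different from $2$. We assume that it is reflection faithful:
it is faithful, and the elements whose fixed space is a hyperplane are exactly
the reflections of $W$. The real representation of \cite[Proposition~2.1]{Soe07},
used in \cite{XZ26}, is an example. Let $R$ be the ring of polynomial functions
on $V$, graded by $\deg V^*=2$. Bimodules are graded, morphisms have degree $0$,
and $M[n]_d=M_{d+n}$. We write $MN$ for $M\otimes_RN$.

For $w\in W$, let $R_w$ be the ring of functions on
$\Gr(w)=\{(w\xi,\xi):\xi\in V\}$. It is a quotient of $R\otimes_kR$, hence a
bimodule. Put
\[
 \Delta_w=R_w[-\ell(w)],\qquad B_s=R\otimes_{R^s}R[1]\quad(s\in S).
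\]
A product $B_{s_1}\cdots B_{s_r}$ with $r\geq0$ is a Bott--Samelson bimodule.
The category $\cB$ of Soergel bimodules consists of the direct summands of finite
sums of shifts of such products. Its indecomposable objects are denoted $B_w[n]$.
Allowing only $s_i\in I$ gives the subcategory $\cB_I$.

For $U\subseteq W$, let $\Gamma_UM$ consist of the elements of $M$ whose support
in $\Spec(R\otimes_kR)$ lies in $\bigcup_{u\in U}\Gr(u)$. For $y\in\Wmin$, use
the Bruhat order to define
\[
 U_y=\bigcup_{z\in\Wmin,\ z\geq y}W_Iz,\qquad U_y^+=U_y\setminus W_Iy,\qquad
 G^I_y(M)=\Gamma_{U_y}M/\Gamma_{U_y^+}M.
\]

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $B\in\cB$, $N\in\cB_I$ and $y,z\in\Wmin$. Then
\[
 G^I_y(N\Delta_zB)\cong N_y\Delta_y\quad\text{for some }N_y\in\cB_I.
\]
In particular, $G^I_y(B)$ has this form.
\item For $w\in W$ and $y\in\Wmin$ we have
\[
 G^I_y(B_w)\cong\bigoplus_{x\in W_I,\ n\in\bbZ}
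 \bigl(B_x\Delta_y[n]\bigr)^{\oplus m^w_{x,y,n}}.
\]
The integers $m^w_{x,y,n}\geq0$ are uniquely determined, and for fixed $w$ all
but finitely many of them vanish.
\end{enumerate}
\end{theorem}

With $N=R$ and $z=e$ this is \cite[Theorem~1.1]{XZ26}, where $B_x$ is written
$B^I_x$. For the representation used there, the version with the factor
$N\Delta_z$ can also be read off from \cite[Proposition~6.2]{XZ26}.

Xie and Zhou build a Bott--Samelson bimodule by adding factors at the right end,
so they must compute the subquotients of $MB_s$ from those of $M$. This requires
a filtration by double cosets and its compatibility with $-\otimes_RB_s$. Above
all, it requires splitting an extension between two adjacent cosets over
$R\otimes_kR^s$, which they do by constructing a new bimodule structure from a
$W_I$-invariant linear form \cite[Sections~4 and~5]{XZ26}.

We instead remove the \emph{leftmost} factor of $B$ and absorb it into
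$N\Delta_z$. The only product we have to understand is then $\Delta_zB_s$, which
has rank two, and a dimension count carries the answer past the remaining
factors. None of the steps just listed is needed. Part (i) uses two basic facts
from \cite{Soe07}, stated as (S1) and (S2) below. Both are also used in
\cite{XZ26}, which in addition uses Soergel's Hom formula.

Some ingredients are borrowed. We take the notion of a standard-exact sequence
from \cite{XZ26}, and Lemma~\ref{lem:split} is a variant of
\cite[Lemma~3.3]{XZ26}. We prove it with the adjunction that underlies Soergel's
proof of the Hom formula. Closely related exactness properties appear earlier in
work of Fiebig \cite{Fie08} and of Libedinsky and Williamson \cite{LW14}. The
bimodules $N\Delta_z$ play the role of the parabolically induced projectives of
\cite{MS26}, and following a filtration through translation functors is a
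classical method in category $\mathcal O$.

\subsection{Positivity}

The character theorem of \cite{EW14} turns Theorem~\ref{thm:main} into the
following statement. Part (i) is the Grojnowski--Haiman theorem for arbitrary
$W$, and part (ii) is \cite[Corollary~1.2]{XZ26}.

\begin{corollary}\label{cor:positive}
Let $w\in W$.
\begin{enumerate}
\item For $a\in W_I$ and $z\in\Wmin$, the coefficients of $C_aH_zC_w$ in the
hybrid basis lie in $\bbN[v,v^{-1}]$.
\item The coefficient $p_{x,y,w}$ of $C_xH_y$ in $C_w$ equals
$\sum_nm^w_{x,y,n}v^n$, computed for Soergel's real representation. It is $1$ if
$xy=w$, lies in $v\bbN[v]$ if $xy<w$, and is $0$ otherwise.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:exact}
contains the dimension count and the splitting criterion. The theorem is proved
in Section~\ref{sec:proof} and the corollary in Section~\ref{sec:positivity}.

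\subsection*{AI disclosure}
This paper, including its proofs, was written by the AI model Claude.

\section{Background on Soergel bimodules}\label{sec:prelim}

\subsection{Hecke algebra and cosets}

We normalize the $\bbZ[v,v^{-1}]$-algebra $\cH$ so that $C_s=H_s+v$ and
\begin{equation}\label{eq:hecke}
 H_zC_s=\begin{cases}H_{zs}+vH_z,&zs>z,\\ H_{zs}+v^{-1}H_z,&zs<z.\end{cases}
\end{equation}
Then $C_w=\sum_{u\leq w}P_{u,w}H_u$, with $P_{w,w}=1$ and $P_{u,w}\in v\bbZ[v]$
for $u<w$. Let $\cH_I$ be the subalgebra spanned by the $H_x$ with $x\in W_I$.
For such $x$ and for $y\in\Wmin$ we have $\ell(xy)=\ell(x)+\ell(y)$, so
$\cH_IH_y$ is spanned by the $H_w$ with $w\in W_Iy$.

A set $U\subseteq W$ is \emph{upper} if $w\geq u\in U$ implies $w\in U$. The
projection $W\to\Wmin$ preserves the Bruhat order
\cite[Proposition~2.5.1]{BB05}, so $U_y$ and $U_y^+$ are upper. We also need
Deodhar's lemma: for $z\in\Wmin$ and $s\in S$,
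\begin{equation}\label{eq:deodhar}
 zs\in\Wmin\qquad\text{or}\qquad zs=tz\ \text{ for some }t\in I.
\end{equation}
Indeed, suppose that $tzs<zs$ with $t\in I$, and let $e_s,e_t$ be the simple
roots in the geometric representation. The root $z^{-1}e_t$ is positive and $s$
makes it negative. Hence it equals $e_s$, and $z^{-1}tz=s$.

\subsection{Computations in rank one}

Write $f^w(\xi)=f(w\xi)$. The generator $1_w$ of $R_w$ satisfies $f1_w=1_wf^w$,
and $R_uR_w\cong R_{uw}$. In particular, tensoring with $\Delta_w$ is an
autoequivalence of the category of bimodules. If $\alpha_s\in V^*$ is an equation
of the hyperplane fixed by $s$, then $R=R^s\oplus R^s\alpha_s$. So $B_s$ is free
of rank two on either side.

The maps $f\otimes g\mapsto fg$ and $f\otimes g\mapsto fg^s$ send $B_s$ onto
$R[1]$ and $R_s[1]$. Their kernels are generated by
$\alpha_s\otimes1\mp1\otimes\alpha_s$ and are isomorphic to $R_s[-1]$ and
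$R[-1]$, respectively. Tensoring with $\Delta_z$ gives exact sequences
\begin{equation}\label{eq:rank-one}
\begin{aligned}
 &0\to\Delta_{zs}\to\Delta_zB_s\to\Delta_z[1]\to0&&\text{if }zs>z,\\
 &0\to\Delta_z[-1]\to\Delta_zB_s\to\Delta_{zs}\to0&&\text{if }zs<z.
\end{aligned}
\end{equation}

If $zs=tz$ with $s,t\in S$, then $f\mapsto f^z$ maps $R^t$ onto $R^s$. Both
$R_z\otimes_{R^s}R$ and $R\otimes_{R^t}R_z$ are then the quotient of
$R\otimes_kR$ by the relations $f\otimes1=1\otimes f^z$, $f\in R^t$. Thus
\begin{equation}\label{eq:slide}
 \Delta_zB_s\cong B_t\Delta_z\qquad\text{if }zs=tz.
\end{equation}

Finally, the $R$-module of all $R^t$-linear maps $R\to R^t$ is freely generated
by the map that takes the coefficient of $\alpha_t$, which has degree $-2$. So
induction and coinduction from $R^t$ to $R$ agree up to a shift by $2$. This
gives a natural isomorphism
\begin{equation}\label{eq:adjoint}
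 \Hom(X,B_tY)\cong\Hom(B_tX,Y),
\end{equation}
both sides being the space of $(R^t,R)$-bimodule maps $X[1]\to Y$.

\subsection{Standard filtrations}

Abbreviate $\Gamma_{\geq i}=\Gamma_{\{w\,:\,\ell(w)\geq i\}}$. A bimodule $M$
belongs to $\FD$ if the $\Gamma_{\geq i}M$ form a finite filtration from $M$ down
to $0$, and each $\Gamma_{\geq i}M/\Gamma_{\geq i+1}M$ is a finite direct sum of
bimodules $\Delta_w[n]$ with $\ell(w)=i$. The character $\ch M\in\cH$ is the sum
of $v^nH_w$ over all these summands. By the Krull--Schmidt theorem, $\FD$ is
closed under direct summands. We quote three results of Soergel.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item \cite[Lemma~5.8]{Soe07} We have $\Ext^1_{R\otimes_kR}(R_u,R_w)=0$ when
$\Gr(u)\cap\Gr(w)$ has codimension at least $2$ in $\Gr(w)$. By reflection
faithfulness, this applies whenever $u$ and $w$ are incomparable in the Bruhat
order.
\item \cite[Proposition~5.7]{Soe07} If $M\in\FD$ and $s\in S$, then
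$B_sM\in\FD$ and $\ch(B_sM)=C_s\ch M$. Exchanging the left and right actions
shows that also $MB_s\in\FD$ and $\ch(MB_s)=(\ch M)C_s$.
\item \cite[Section~6]{Soe07} The bimodules $B_w[n]$, for $w\in W$ and
$n\in\bbZ$, list the indecomposable objects of $\cB$ without repetition. The
Bott--Samelson bimodule of a reduced word for $w$ is the direct sum of $B_w$ and
of shifts of bimodules $B_u$ with $u<w$.
\end{enumerate}

\section{Exactness and splitting}\label{sec:exact}

\subsection{Truncation by upper sets}

The first lemma is a form of Soergel's reordering lemma
\cite[Lemma~6.3]{Soe07}; see also \cite[Section~3.1]{LW14}. We include the proof
for completeness. For $h\in\cH$, let $h|_U$ be the part of $h$ that involves the
$H_w$ with $w\in U$.

\begin{lemma}\label{lem:truncate}
Let $M\in\FD$ and let $U'\subseteq U$ be upper sets. Then
$\Gamma_UM/\Gamma_{U'}M$ lies in $\FD$ and has character
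$(\ch M)|_{U\setminus U'}$.
\end{lemma}

\begin{proof}
Call $0=M_0\subseteq\dots\subseteq M_m=M$ a \emph{flag} if each $M_j/M_{j-1}$ is
a finite sum of shifts of $\Delta_{w_j}$, with distinct labels $w_j$. A nonzero
element of $M_j/M_{j-1}$ has support $\Gr(w_j)$. Hence $M_j=\Gamma_AM$ for any
set $A$ that contains $w_1,\dots,w_j$ and no other label. Together with (S1),
this shows that a bimodule lies in $\FD$ exactly when it has a flag whose labels
weakly decrease in length, and that any such flag computes the character.

Start with such a flag of $M$. Suppose that a label $u\notin U$ precedes a label
$w\in U$. Then $u<w$ is excluded by length, and $w<u$ is excluded because $U$ is
upper. By (S1), the two subquotients can be exchanged whenever they are adjacent.
Such exchanges move all labels in $U$ to the front, without changing the order
within $U$ or within its complement. So $\Gamma_UM$ and $M/\Gamma_UM$ lie in
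$\FD$, with characters $(\ch M)|_U$ and $(\ch M)|_{W\setminus U}$. Now apply the
same statement to $\Gamma_UM$ and $U'$.
\end{proof}

\subsection{The dimension count}

A short exact sequence
\begin{equation}\label{eq:ses}
 0\to M'\to M\to M''\to0
\end{equation}
is \textbf{standard-exact} if its terms lie in $\FD$ and $\ch M=\ch M'+\ch M''$.
The sequences \eqref{eq:rank-one} are standard-exact, by (S2) and
\eqref{eq:hecke}.

\begin{lemma}\label{lem:exact}
The following functors preserve standard-exact sequences:
\begin{enumerate}
\item tensoring with a Bott--Samelson bimodule, on either side;
\item $\Gamma_U/\Gamma_{U'}$ for upper sets $U'\subseteq U$, and in particular
$G^I_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S2) and Lemma~\ref{lem:truncate}, these functors preserve $\FD$ and act
linearly on characters. Only exactness remains. In (i) it holds because $B_s$ is
free on either side.

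For (ii), the sequence $0\to\Gamma_UM'\to\Gamma_UM\to\Gamma_UM''$ is exact by the
definition of $\Gamma_U$. For $X\in\FD$, the dimension of $X_d$ is finite and is
an additive function of $\ch X$. So Lemma~\ref{lem:truncate} gives
\[
 \dim(\Gamma_UM)_d=\dim(\Gamma_UM')_d+\dim(\Gamma_UM'')_d\qquad(d\in\bbZ),
\]
and $\Gamma_UM\to\Gamma_UM''$ is onto. The same holds for $U'$. The snake lemma
then gives exactness for the quotients.
\end{proof}

\subsection{The splitting criterion}

\begin{lemma}\label{lem:split}
Let $y\in\Wmin$ and $N\in\cB_I$. If \eqref{eq:ses} is standard-exact and its
terms have characters in $\cH_IH_y$, then every morphism $M'\to N\Delta_y$
extends to $M$. In particular, the sequence splits if $M'\cong N\Delta_y$.
\end{lemma}

\begin{proof}
Consider the class of all $N$ that have the extension property for every such
sequence. It is closed under finite sums, shifts and direct summands. It is also
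closed under $N\mapsto B_tN$ for $t\in I$. This follows from \eqref{eq:adjoint},
since $B_t\otimes_R-$ takes such a sequence to another one by (S2) and
Lemma~\ref{lem:exact}(i). So it suffices to treat $N=R$.

Put $\overline X=X/\Gamma_{\geq\ell(y)+1}X$. Since
$\Gamma_{\geq\ell(y)+1}\Delta_y=0$, a morphism $M'\to\Delta_y$ factors through
$\overline{M'}$. By Lemma~\ref{lem:exact}(ii), the sequence
$0\to\overline{M'}\to\overline M\to\overline{M''}\to0$ is exact. Its terms are
sums of shifts of $R_y$, because every element of $W_Iy$ other than $y$ is longer
than $y$. It is therefore a sequence of graded free modules over the ring $R_y$,
and it splits. Thus the morphism extends to $\overline M$, and hence to $M$.
\end{proof}

\section{Parabolic subquotients}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Fix $y$, and let $\cB_I\Delta_y$ be the class of bimodules isomorphic to
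$L\Delta_y$ with $L\in\cB_I$. Since $\Delta_y$ is invertible, this class is closed
under finite sums, shifts and direct summands. The functor $G^I_y$ is additive
and commutes with shifts. We may therefore assume that $N$ and $B$ are
Bott--Samelson bimodules. We use induction on the number of factors of $B$, for
all such $N$ and all $z\in\Wmin$ at once.

Let $B=R$. By (S2), $N\Delta_z$ lies in $\FD$ and has character in $\cH_IH_z$. By
Lemma~\ref{lem:truncate}, $G^I_y(N\Delta_z)$ is $N\Delta_y$ if $z=y$ and is $0$
otherwise.

Now let $B=B_sB'$, and consider the two cases of \eqref{eq:deodhar}. If $zs=tz$
with $t\in I$, then \eqref{eq:slide} gives
$N\Delta_zB\cong(NB_t)\Delta_zB'$, and the induction hypothesis applies.

If $zs\in\Wmin$, then \eqref{eq:rank-one} is a standard-exact sequence of the form
\[
 0\to\Delta_{z'}[n']\to\Delta_zB_s\to\Delta_{z''}[n'']\to0,
 \qquad z',z''\in\Wmin.
\]
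Tensor it with $N$ on the left and with $B'$ on the right, and apply $G^I_y$. By
Lemma~\ref{lem:exact} we obtain a standard-exact sequence
\[
 0\to G^I_y(N\Delta_{z'}B')[n']\to G^I_y(N\Delta_zB)
 \to G^I_y(N\Delta_{z''}B')[n'']\to0.
\]
Its terms have characters in $\cH_IH_y$ by Lemma~\ref{lem:truncate}. The outer
terms lie in $\cB_I\Delta_y$ by induction. By Lemma~\ref{lem:split} the sequence
splits, so the middle term lies in $\cB_I\Delta_y$ as well.

(ii) By (S3) we have $B_x\in\cB_I$ for $x\in W_I$. No other $B_u$ lies in
$\cB_I$, since $H_u$ occurs in $\ch B_u$ while objects of $\cB_I$ have characters
in $\cH_I$. So the bimodule $N_y$ given by (i) for $G^I_y(B_w)$ is a finite sum of
bimodules $B_x[n]$ with $x\in W_I$. The multiplicities are unique by the
Krull--Schmidt theorem and the invertibility of $\Delta_y$. Finally, $\ch B_w$
involves only finitely many cosets, so Lemma~\ref{lem:truncate} gives
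$G^I_y(B_w)=0$ for all but finitely many $y$.
\end{proof}

\section{Positivity in the hybrid basis}\label{sec:positivity}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
Take for $V$ the real representation of \cite[Proposition~2.1]{Soe07}. Then
$\ch B_w=C_w$ for all $w\in W$ by \cite[Theorem~1.1]{EW14}. In particular, the
$P_{u,w}$ have nonnegative coefficients. We have
\[
 \ch(B\Delta_zB')=(\ch B)\,H_z\,(\ch B')\qquad(B,B'\in\cB).
\]
Indeed, this holds for Bott--Samelson bimodules by (S2), and their shifts span
the split Grothendieck group of $\cB$ by (S3).

(i) Lemma~\ref{lem:truncate} gives
\[
 C_aH_zC_w=\ch(B_a\Delta_zB_w)=\sum_{y\in\Wmin}\ch G^I_y(B_a\Delta_zB_w).
\]
By Theorem~\ref{thm:main}(i), the term indexed by $y$ is a sum of elements
$\ch(B_x\Delta_y[n])=v^nC_xH_y$ with $x\in W_I$.

(ii) Taking $a=z=e$ gives $p_{x,y,w}=\sum_nm^w_{x,y,n}v^n$. The coefficient of
$H_{xy}$ in $C_w$ is
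\[
 P_{xy,w}=p_{x,y,w}+\sum_{x'\in W_I,\ x'>x}P_{x,x'}\,p_{x',y,w}.
\]
All terms on the right have nonnegative coefficients. Hence $p_{x,y,w}=0$ unless
$xy\leq w$, and $p_{x,y,w}\in v\bbN[v]$ if $xy<w$. If $xy=w$, then each $x'y$ is
longer than $w$, so the sum vanishes and $p_{x,y,w}=1$.
\end{proof}

\end{document}
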